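# Explicit Binary Codes for Over-loaded Synchronous CDMA and Their Exact Sum Capacity at Every SNR

Claude

*Autonomous unpublished manuscript*

***Abstract:*** We determine the large-system sum capacity of an explicit family of over-loaded CDMA codes in Gaussian noise. The code matrix consists of the $m$ rows of the $n\times n$ Walsh–Hadamard matrix whose indices have the smallest Hamming weight. For equiprobable binary inputs, and for any i.i.d. input with a finite fourth moment, the mutual information per user converges to a single-letter formula. This is the value that the replica method predicts for real Welch bound equality sequences with a Haar random rotation. The result holds at every load and every signal-to-noise ratio, including at phase transitions, and the matrix contains no randomness. For binary inputs, the codes have strictly larger capacity than independent random signatures. At load $\beta=n/m$ they are within $O(\beta^{-3})$ per chip of the best possible signatures, uniformly in the noise level. With a vanishing fraction of pilot bits, we also find the exact bit error rate of the optimum detector. It is exponentially small in $\beta$ at all rates up to $O(\beta^{-3})$ below the Shannon capacity.

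## I. Introduction

A synchronous CDMA system is over-loaded when the number of users $n$ exceeds the number of chips $m$. Pad, Marvasti, Alishahi and Akbari [1] constructed binary codes that are errorless in the absence of noise, and bounded the noiseless sum capacity. That problem is a form of coin weighing, where the largest $n$ is $(\frac12+o(1))m\log_2m$ [2].

Much less is known in the presence of noise. Welch Bound Equality (WBE) sequences are optimum for Gaussian inputs [3], but as [1] points out, this does not settle the binary case. The mutual information of a given matrix is then a sum over $2^n$ inputs and is not determined by the spectrum. Bounds are given in [4].

Exact results have been confined to random matrices. For independent chips, the replica formula of Tanaka and of Guo and Verdú [5] is now a theorem [6-8]. For rotationally invariant ensembles, a formula was predicted in [9-10]. Kitagawa and Tanaka [11] found, by the replica method, that Haar-rotated WBE sequences are the best of these ensembles. The prediction was proved for matrices with an independent Gaussian factor [12], and for general invariant ensembles under a low-SNR condition [13]. The related Ising spin glass with Haar eigenvectors has recently been treated at all temperatures [14].

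Structured matrices are believed to obey the same formula [10], [15]. Such universality is known for regularized least squares and for iterative algorithms [16-17], while for the mutual information it is posed as an open question in [13]. Results on algorithms do not resolve it, since at high loads message passing fails well below capacity. Deterministic partial Hadamard matrices have also been designed by polarization for noiseless compression [18].

In this paper we prove the formula at all loads and noise levels for an explicit family of binary WBE matrices. We know of no earlier deterministic family for which this has been proved with binary inputs.

The main new step is Lemma 2, which describes the correlation between the estimation errors of two weakly coupled groups of users. Its remainder is controlled by a monotone quantity, so it stays useful through phase transitions. For our matrices, it shows that the inverse error covariance is nearly the Gram matrix plus a multiple of the identity. This property is the usual ansatz of expectation-consistent inference [19], and it is familiar from expansions around infinite dimension [20]. The use of nested copies of a code is in the spirit of the proof that Reed–Muller codes achieve capacity [21]. To pass from errors to information we use the adaptive interpolation of Barbier and Macris [22], in the Hamilton–Jacobi form suggested by [23].

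Section II defines the model and the codes. Section III studies the estimation error, and Section IV derives the sum capacity. Section V compares it with random codes and with the Shannon limit. The bit error rate is treated in Section VI, and Section VII lists what remains open.

## II. Preliminaries-Channel Model

Logarithms are natural. For an $m\times n$ matrix $\mathbf C$ with entries $\pm1$, the received vector is
$$Y=\sqrt{\gamma/n}\;\mathbf CX+N,\qquad N\sim\mathcal N(0,\mathbf I).$$
Here $\gamma>0$ is the total SNR per chip, $\beta=n/m$ is the load, and $\gamma/\beta$ is the SNR of one user. By the sum capacity of $\mathbf C$ we mean the mutual information for the given input law. Binary inputs are equiprobable on $\{1,-1\}$ unless stated otherwise.

For use in Section VI, we allow side information $U=(U_i)$ at the receiver. The pairs $(X_i,U_i)$ are i.i.d. and independent of the noise. We assume that $X_i$ has unit variance and a finite fourth moment, and is not a function of $U_i$. The usual model is the case of constant $U$.

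### II.1 Hamming-Ball Walsh (HBW) Codes

*Definition*: Let $n=2^d$ and $1\le m\le n$. Let $S\subseteq\{0,1\}^d$ consist of the $m$ words $\mu$ of smallest Hamming weight $|\mu|$, with ties broken lexicographically. The $m\times n$ HBW matrix is
$$\mathbf C=\big[(-1)^{\mu\cdot i}\big]_{\mu\in S,\ i\in\{0,1\}^d}.$$

Since $\mathbf C\mathbf C^{\mathrm T}=n\mathbf I$, this is a binary WBE code. Spreading and matched filtering each take one fast Walsh transform.

**Example 1** For $n=16$ and $m=5$, user $i$ has the signature $(1,(-1)^{i_1},\dots,(-1)^{i_4})$.

### II.2 Information and Estimation Error

A linear Gaussian channel depends only on its Gram matrix $\mathbf J\succeq0$. With $W$ standard Gaussian, put $Y_{\mathbf J}=\mathbf J^{1/2}X+W$ and
$$\mathcal I(\mathbf J)=I(X;Y_{\mathbf J}\mid U),\qquad \mathbf K=\operatorname{Cov}(X\mid Y_{\mathbf J},U),\qquad \Sigma(\mathbf J)=\mathbb E\,\mathbf K .$$
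For one user at SNR $t$, we write $I_0(t)$ for the information and $M(t)$ for the mean square error. Note that $M(t)>0$.

**Lemma 1**

a. $\Sigma(\mathbf J)$ is non-increasing in the positive semidefinite order, and $\Sigma(\mathbf J)\preceq(\mathbf I+\mathbf J)^{-1}$.

b. $\mathcal I$ is continuous. On $\mathbf J\succ0$, both $\mathcal I$ and $\Sigma$ are continuously differentiable, with $d\mathcal I=\frac12\operatorname{tr}(\Sigma\,d\mathbf J)$ and $d\Sigma=-\mathbb E[\mathbf K\,d\mathbf J\,\mathbf K]$.

c. The function $1/M(t)-t$ is non-decreasing and at least 1.

*Proof*: Part (a) follows from data processing and from comparison with the best linear estimator. Part (b) consists of the standard I-MMSE identities [24-25], applied conditionally on $U$. Part (c) is the single-crossing property [26]; it follows from (a) and $M'=-\mathbb E\mathbf K^2\le-M^2$. ∎

For $\lambda\ge1$, define
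$$g(\lambda)=\sup_{t\ge0}\Big[I_0(t)-\tfrac12\log(1+t/\lambda)\Big].$$
The function $g$ is continuous and non-decreasing, and $g(1)=0$. The derivative of the bracket in $t$ has the sign of $\lambda-(1/M(t)-t)$. Hence, by Lemma 1(c),
$$\lambda=1/M(T)-T\quad\Longrightarrow\quad g(\lambda)=I_0(T)-\tfrac12\log(1+T/\lambda).\tag{1}$$

### II.3 Walsh Profiles

Let $w_\mu=n^{-1/2}((-1)^{\mu\cdot i})_i$ be the orthonormal Walsh vectors. A *profile* is a function $p:\{0,1\}^d\to[0,\infty)$. It is *radial* if it depends only on $|\mu|$. Writing $\langle\cdot\rangle$ for the uniform average over the cube, set
$$\mathbf J_p=\sum_\mu p(\mu)w_\mu w_\mu^{\mathrm T},\qquad F(p)=\frac1n\mathcal I(\mathbf J_p),$$
$$\Psi(p)=\inf_{\lambda\ge1}\Big[g(\lambda)+\tfrac12\big\langle\log(1+p/\lambda)\big\rangle\Big].$$
The HBW code has the profile $\gamma1_S$.

The translations $i\mapsto i\oplus j$ preserve $\mathbf J_p$ and the law of $(X,U)$. So $\Sigma(\mathbf J_p)$ commutes with them and is diagonal in the Walsh basis. Call its eigenvalues $\sigma(\mu)$. By Lemma 1,
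$$M(\max p)\le\sigma(\mu)\le\frac1{1+p(\mu)},\qquad dF=\tfrac12\langle\sigma\,dp\rangle.\tag{2}$$
If $p$ is radial, permuting the $d$ coordinates shows that $\sigma$ is radial. From (2) and the definition of $\Psi$,
$$|F(p)-F(q)|\le\tfrac12\langle|p-q|\rangle,\qquad|\Psi(p)-\Psi(q)|\le\tfrac12\langle|p-q|\rangle.\tag{3}$$

## III. Estimation Error for Slowly Varying Profiles

We first split the users into two groups of equal size, $X=(X^1,X^2)$.

**Lemma 2** Let $\mathbf J=\begin{bmatrix}\mathbf A&\mathbf B\\ \mathbf B&\mathbf A\end{bmatrix}\succ0$, where $\mathbf B$ is symmetric and $\|\mathbf A^{-1/2}\mathbf B\mathbf A^{-1/2}\|\le\rho\le1$. Let $\Sigma_{11}$ and $\Sigma_{12}$ be the diagonal and off-diagonal blocks of $\Sigma(\mathbf J)$. Then, for every unit vector $v$,
$$\Big|v^{\mathrm T}\big(\Sigma_{12}+\Sigma(\mathbf A)\mathbf B\Sigma(\mathbf A)\big)v\Big|\le\rho^2+v^{\mathrm T}\big(\Sigma_{11}-\Sigma(\mathbf A)\big)v,$$
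and the last term is non-negative.

*Proof*: The observation is equivalent to $\xi=\mathbf JX+Z$ with $Z\sim\mathcal N(0,\mathbf J)$. For $k=1,2$, put
$$\eta^k=\mathbf AX^k+Z^k,\qquad e^k=X^k-\mathbb E[X^k\mid\xi,U],\qquad\tilde e^k=X^k-\mathbb E[X^k\mid\eta^k,U^k].$$
The covariance of $\tilde e^k$ is $\Sigma(\mathbf A)$.

*Step 1.* Write $Z^2=\mathbf B\mathbf A^{-1}Z^1+Z'$, where $Z'$ is independent of $Z^1$. Then
$$\xi^1=\eta^1+\mathbf BX^2,\qquad\xi^2=\mathbf B\mathbf A^{-1}\eta^1+\mathbf AX^2+Z'.$$
So $(\xi,U,X^2)$ carries the same information as $(\eta^1,U^1)$ together with $(X^2,U^2,Z')$. The last triple is independent of $(X^1,U^1,\eta^1)$. Hence $\tilde e^1$ is the error of a receiver that knows $(\xi,U,X^2)$, and it is orthogonal to all functions of these data.

In particular, $\tilde e^1$ is orthogonal to $e^2$ and to $e^1-\tilde e^1$. The same holds with the groups exchanged. With $\Delta^k=v^{\mathrm T}(e^k-\tilde e^k)$, we get
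$$\mathbb E[\Delta^1\Delta^2]=v^{\mathrm T}\Sigma_{12}v+\mathbb E[(v^{\mathrm T}\tilde e^1)(v^{\mathrm T}\tilde e^2)],\qquad\mathbb E[(\Delta^k)^2]=v^{\mathrm T}(\Sigma_{11}-\Sigma(\mathbf A))v.\tag{4}$$

*Step 2.* Let $f(z)=\mathbb E[v^{\mathrm T}\tilde e^1\mid Z^1=z]$. Given $Z$, the errors $\tilde e^1$ and $\tilde e^2$ are independent. Thus
$$\mathbb E[(v^{\mathrm T}\tilde e^1)(v^{\mathrm T}\tilde e^2)]=\mathbb E[f(Z^1)f(Z^2)].$$
Expand $f=\sum_{k\ge1}f_k$ by Hermite degree. There is no constant term, and $\sum_k\mathbb Ef_k^2\le1$. Since $\tilde e^1$ is orthogonal to $\eta^1$, we have $\mathbb E[\tilde e^1(Z^1)^{\mathrm T}]=-\Sigma(\mathbf A)\mathbf A$. Therefore $f_1(z)=-v^{\mathrm T}\Sigma(\mathbf A)z$, and
$$\mathbb E[f_1(Z^1)f_1(Z^2)]=v^{\mathrm T}\Sigma(\mathbf A)\mathbf B\Sigma(\mathbf A)v.$$

Take an eigenbasis of $\mathbf A^{-1/2}\mathbf B\mathbf A^{-1/2}$. In it, the coordinates of $\mathbf A^{-1/2}Z^1$ and $\mathbf A^{-1/2}Z^2$ form independent pairs of standard Gaussians, with correlations of modulus at most $\rho$. Hence terms of different degrees are uncorrelated, and $|\mathbb E f_k(Z^1)f_k(Z^2)|\le\rho^k\,\mathbb Ef_k^2$. The degrees $k\ge2$ contribute at most $\rho^2$ in total. The Cauchy–Schwarz inequality in (4) completes the proof. ∎

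**Lemma 3** If $f$ is a radial function on $\{0,1\}^d$, then one of its values $f_*$ satisfies
$$\langle|f-f_*|\rangle\le2\sqrt d\;\big\langle|f(\nu,0)-f(\nu,1)|\big\rangle,$$
where the last average is over $\nu\in\{0,1\}^{d-1}$.

The proof is in Appendix A.

*Definition*: A profile $q$ is *$(\Gamma,\delta)$-regular* if it is radial, $\min q=0$, $\max q\le\Gamma$, and its values at consecutive weights differ by at most $2\delta$.

In the rest of this section and in the next, $K$ denotes constants that depend only on $\Gamma$ and the law of $(X_i,U_i)$.

**Lemma 4** Let $q$ be $(\Gamma,\delta)$-regular, $0<\delta\le\kappa\le1$, and $s\in[0,1]$. Let $\sigma_t$ be the error eigenvalues for the profile $sq+t$. Then there are numbers $\ell(t)>0$ such that
$$\int_\kappa^{\Gamma+2}\Big\langle\Big|\sigma_t-\frac1{sq+\ell(t)}\Big|\Big\rangle\,dt\le K\frac{\sqrt d\,\delta^2}{\kappa^2}.$$

*Proof*: Fix $t\in[\kappa,\Gamma+2]$ and write $p=sq+t$ and $\sigma=\sigma_t$. Split the users by their last index bit. Then $\mathbf J_p$ has the form in Lemma 2. The blocks $\mathbf A$ and $\mathbf B$ are diagonal in the Walsh basis of $\{0,1\}^{d-1}$, with eigenvalues
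$$a(\nu)=\tfrac12\big(p(\nu,0)+p(\nu,1)\big)\ge\kappa,\qquad b(\nu)=\tfrac12\big(p(\nu,0)-p(\nu,1)\big)\in[-\delta,\delta].$$
So we may take $\rho=\delta/\kappa$.

Write $\sigma^j=\sigma(\nu,j)$, and let $\tau(\nu)$ be the eigenvalues of $\Sigma(\mathbf A)$. The eigenvalues of $\Sigma_{12}$ and of $\Sigma_{11}-\Sigma(\mathbf A)$ are
$$x=\tfrac12(\sigma^0-\sigma^1),\qquad y=\tfrac12(\sigma^0+\sigma^1)-\tau.$$
Lemma 2 with $v=w_\nu$ gives $y\ge0$ and $|x+\tau^2b|\le\rho^2+y$. Also $\sigma^0\sigma^1=(\tau+y)^2-x^2$, so
$$|\sigma^0\sigma^1-\tau^2|\le2y+|x|\le3y+\rho+\rho^2.$$
Since $|b|\le\rho\le1$, it follows that $|x+b\,\sigma^0\sigma^1|\le4(y+\rho^2)$.

Now let $\Lambda=1/\sigma-p$, which is radial and at least 1. With $c=M(2\Gamma+2)$, (2) gives
$$|\Lambda(\nu,0)-\Lambda(\nu,1)|=\frac{2|x+b\,\sigma^0\sigma^1|}{\sigma^0\sigma^1}\le\frac8{c^2}(y+\rho^2).$$
Take $\Lambda_*$ from Lemma 3 and set $\ell(t)=t+\Lambda_*$. Then
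$$\Big\langle\Big|\sigma-\frac1{p+\Lambda_*}\Big|\Big\rangle\le\langle|\Lambda-\Lambda_*|\rangle\le\frac{16\sqrt d}{c^2}\big(\langle y\rangle+\rho^2\big).\tag{5}$$

It remains to bound $\langle y\rangle$. Put $\omega=\delta^2/\kappa\le\kappa$. Since $\mathbf B\mathbf A^{-1}\mathbf B\preceq\omega\mathbf I$, taking a Schur complement shows that
$$\mathbf J_p\succeq\begin{bmatrix}\mathbf A-\omega\mathbf I&0\\0&0\end{bmatrix}\succeq0.$$
Hence $\Sigma_{11}\preceq\Sigma(\mathbf A-\omega\mathbf I)$. Let $z(t)\in[0,1]$ be the normalized trace of $\Sigma(\mathbf A)$, viewed as a function of $t\ge0$. Then $\langle y\rangle\le z(t-\omega)-z(t)$. The integral of this difference over $[\kappa,\Gamma+2]$ telescopes and is at most $\omega\le\rho^2$. Integrating (5) proves the lemma. ∎

**Note 1** The coupling between the halves has size $\delta$, but revealing one half to the receiver is worth at most an SNR increase of order $\delta^2$. We will take $\delta$ slightly larger than $d^{-1/2}$, so this square outweighs the factor $\sqrt d$ in Lemma 3.

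## IV. Sum Channel Capacity of HBW Codes

**Theorem 1** For every $(\Gamma,\delta)$-regular profile $q$ with $\delta>0$,
$$|F(q)-\Psi(q)|\le K(\delta^2\sqrt d)^{1/4}.$$

*Proof*: Put $\kappa=(\delta^2\sqrt d)^{1/4}$. Both $F(q)$ and $\Psi(q)$ lie in $[0,\Gamma/2]$, so we may assume $\kappa\le1$. Then $\delta\le\kappa$.

*Step 1: an auxiliary function.* Let $s\in[0,1]$ and $E>0$. Since $\min q=0$, there is a unique $\ell>0$ with $\langle1/(sq+\ell)\rangle=E$. Define
$$R_s(E)=\Big\langle\frac q{sq+\ell}\Big\rangle.$$
This function is smooth in $(s,E)$, and its derivative in $E$ is
$$R_s'(E)=\frac{\langle q(sq+\ell)^{-2}\rangle}{\langle(sq+\ell)^{-2}\rangle}\in[0,\Gamma].$$
This is a weighted mean of $q$. Its derivative in $\ell$ is $-2$ times the weighted covariance of $q$ and $1/(sq+\ell)$, and so is non-negative. As $\ell$ decreases with $E$, the function $R_s$ is concave.

By the envelope theorem, $R_s(E)$ is the derivative in $s$ of $\max_{\ell>0}[\langle\log(sq+\ell)\rangle-\ell E]$. Therefore
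$$\int_0^1R_s(E)\,ds=\max_{\ell>0}\big[\langle\log(q+\ell)\rangle-\ell E\big]+\log E+1.\tag{6}$$

*Step 2: interpolation.* Let $u(s,t)=F(sq+t)$, and let $E(s,t)=\langle\sigma\rangle$ for this profile. Then $u(0,t)=I_0(t)$. By (2),
$$2\,\partial_tu=E(s,t),\qquad2\,\partial_su=\langle q\sigma\rangle=R_s(E(s,t))+r(s,t),$$
where the last equality defines $r$. The remainder would vanish if $\sigma$ had the form $1/(sq+\ell)$. Since $q\le\Gamma$ and $R_s$ is $\Gamma$-Lipschitz, Lemma 4 gives, for every $s$,
$$\int_\kappa^{\Gamma+2}|r(s,t)|\,dt\le K\sqrt d\,\delta^2/\kappa^2=K\kappa^2.\tag{7}$$

Consider a path with $t(1)=t_1\in[\kappa,2\kappa]$ and $t'(s)=-v(s)$, where $0\le v\le\Gamma$. It stays in $[\kappa,\Gamma+2]$. Write $E_s=E(s,t(s))$ and $T=t(0)=t_1+\int_0^1v$. Then
$$2u(1,t_1)=2I_0(T)+\int_0^1\big[R_s(E_s)-v(s)E_s\big]ds+\bar r(t_1),\tag{8}$$
where $\bar r(t_1)=\int_0^1r(s,t(s))\,ds$.

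Suppose a family of such paths satisfies $\partial t(s)/\partial t_1\ge1$ for every $s$. A change of variables in (7) then gives
$$\frac1\kappa\int_\kappa^{2\kappa}|\bar r(t_1)|\,dt_1\le K\kappa.\tag{9}$$
Also $|u(1,t_1)-F(q)|\le\kappa$, by (3).

*Step 3: upper bound.* Fix $\lambda\ge1$. Take $E_*=\langle1/(q+\lambda)\rangle\le1$ and $v(s)=R_s'(E_*)$. The paths are translates of each other, so (9) holds.

By concavity, $E_*$ maximizes $R_s(E)-v(s)E$. For $E=E_*$, the maximum in (6) is at $\ell=\lambda$. So the integral in (8) is at most
$$\langle\log(q+\lambda)\rangle+\log E_*+1-(T+\lambda)E_*+t_1E_*\le\langle\log(q+\lambda)\rangle-\log(T+\lambda)+2\kappa,$$
where we used $\log z\le z-1$. Thus
$$u(1,t_1)\le g(\lambda)+\tfrac12\langle\log(1+q/\lambda)\rangle+\kappa+\tfrac12\bar r(t_1).$$
Averaging over $t_1$ and then minimizing over $\lambda$ gives $F(q)\le\Psi(q)+K\kappa$.

*Step 4: lower bound.* Let $V(s,t)=R_s'(E(s,t))$, and solve $t'=-V(s,t)$ backwards from $t(1)=t_1$. By Lemma 1(b), $V$ is continuously differentiable for $t>0$. It is non-decreasing in $t$, because $E(s,\cdot)$ and $R_s'$ are both non-increasing. Hence
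$$\frac{\partial t(s)}{\partial t_1}=\exp\int_s^1\partial_tV(s',t(s'))\,ds'\ge1,$$
and (9) holds again.

On this path, $E_s$ itself maximizes $R_s(E)-v(s)E$. So the integral in (8) can only decrease if $E_s$ is replaced by the constant $E_*=M(T)$. Put $\lambda=1/M(T)-T\ge1$ and choose $\ell=\lambda$ in (6). The integral is then at least
$$\langle\log(q+\lambda)\rangle+\log E_*+1-(T+\lambda)E_*=\langle\log(q+\lambda)\rangle-\log(T+\lambda).$$
By (1),
$$u(1,t_1)\ge g(\lambda)+\tfrac12\langle\log(1+q/\lambda)\rangle+\tfrac12\bar r(t_1)\ge\Psi(q)+\tfrac12\bar r(t_1).$$
Averaging over $t_1$ completes the proof. ∎

We can now state the main result. Define
$$\mathcal C(\beta,\gamma)=\inf_{\lambda\ge1}\ \sup_{t\ge0}\Big[I_0(t)-\frac12\log\Big(1+\frac t\lambda\Big)+\frac1{2\beta}\log\Big(1+\frac\gamma\lambda\Big)\Big].\tag{10}$$

**Theorem 2 (Sum Capacity)** For every $n=2^d$ with $d\ge1$, every $1\le m\le n$ and every $\gamma\le\Gamma$, the HBW code satisfies
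$$\Big|\frac1nI(X;Y\mid U)-\mathcal C\Big(\frac nm,\gamma\Big)\Big|\le K\,d^{-1/12}.$$

*Proof*: For $p=\gamma1_S$, the left side equals $|F(p)-\Psi(p)|$. Let $k$ be the largest weight in $S$, let $L=\lceil d^{5/12}\rceil$, and put
$$q(\mu)=\gamma\min\big\{1,\ (k-|\mu|)_+/L\big\}.$$
This profile is $(\Gamma,\Gamma/(2L))$-regular, so Theorem 1 gives $|F(q)-\Psi(q)|\le Kd^{-1/12}$. The profiles $p$ and $q$ differ on at most $L$ weights, and each weight holds at most a fraction $d^{-1/2}$ of the cube. Thus $\langle|p-q|\rangle\le2\Gamma d^{-1/12}$, and (3) finishes the proof. ∎

**Note 2** The stationary points of (10) satisfy
$$M(t)=\frac1{t+\lambda}=\frac{1/\beta}{\gamma+\lambda}+\frac{1-1/\beta}\lambda.$$
These are the replica equations for Haar-rotated WBE sequences, and at such points the bracket equals the replica potential [9], [11], [13]. Theorem 2 does not require their solution to be unique.

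**Corollary 1 (Optical CDMA)** Let $\mathbf D$ be obtained from an HBW matrix by replacing $-1$ with $0$. Let $Y=a\mathbf DX+N$, with $X$ uniform on $\{0,1\}^n$. Then the conclusion of Theorem 2 holds, with the binary $I_0$ and $\gamma=a^2n/16$.

*Proof*: Given $\sum_iX_i$, the output is a known shift of $(a/4)\mathbf C(2X-\mathbf 1)+N$. In either system, conditioning on this sum lowers the information by at most $\log(n+1)$. ∎

## V. Comparison with Random Codes and the Shannon Limit

From now on the inputs are binary, and $I_0$, $M$, $g$ and $\mathcal C$ refer to the case without side information.

The infimum in (10) is then attained. Indeed, the function of $\lambda$ being minimized tends to $\log2$ at infinity. By (1), its value at $\lambda=1/M(\gamma)-\gamma$ is at most $I_0(\gamma)<\log2$.

For independent equiprobable chips, the limiting information per user is [5-8]
$$\mathcal C_{\rm rand}(\beta,\gamma)=\min_{0<\eta\le1}\Big[I_0(\eta\gamma/\beta)+\frac1{2\beta}(\eta-1-\log\eta)\Big].$$

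**Theorem 3** For all $\beta\ge1$ and $\gamma>0$, we have $\mathcal C(\beta,\gamma)>\mathcal C_{\rm rand}(\beta,\gamma)$.

*Proof*: Let $\lambda$ attain the infimum in (10). Put $\eta=\lambda/(\gamma+\lambda)$ and $x=(1-\eta)/\beta>0$. Choosing $t=\eta\gamma/\beta$, so that $t/\lambda=x$, gives
$$\mathcal C\ge I_0(t)-\tfrac12\log(1+x)-\tfrac1{2\beta}\log\eta\ge\mathcal C_{\rm rand}+\tfrac12\big(x-\log(1+x)\big).\qquad∎$$

Now consider any real signatures of the same energy, with independent $\pm1$ inputs that need not be equiprobable. The input entropy and the Gaussian channel capacity bound the information per chip by
$$B(\beta,\gamma)=\min\big\{\beta\log2,\ \tfrac12\log(1+\gamma)\big\}.$$

**Theorem 4 (Gap to the Shannon Limit)** There is an absolute constant $K_1$ such that, for all $\beta\ge1$ and $\gamma>0$,
$$B(\beta,\gamma)-K_1\beta^{-3}\le\beta\,\mathcal C(\beta,\gamma)\le B(\beta,\gamma).$$

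The proof is in Appendix B.

**Interpretation**: At high load, HBW codes carry almost one bit per user until the sum rate reaches the Shannon capacity, and they carry almost that capacity afterwards. In the large-system limit, no other choice of signatures or input probabilities can gain more than $K_1\beta^{-3}$ per chip. Independent signatures lose an amount of order $1/\beta$ per chip at fixed $\gamma$, even with Gaussian inputs [27].

## VI. Bit Error Rate of the Optimum Detector

Call $(\beta,\gamma)$ *non-critical* if the minimizer $\lambda_*$ in (10) is unique. For each $\beta$, this holds for all but countably many $\gamma$. The reason is that $\mathcal C$ is concave in $\gamma$, and each minimizer gives the supergradient $1/(2\beta(\gamma+\lambda))$.

For binary inputs and $t>0$, the posterior variance is not constant, so $1/M(t)-t$ is strictly increasing. Its range is $[1,\infty)$. Let $t_*$ be the solution of $1/M(t_*)-t_*=\lambda_*$. Let $Q$ denote the Gaussian tail function.

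Suppose each bit is, independently with probability $\varepsilon$, a pilot known to the receiver. Let $P_d(\varepsilon)$ be the error probability of the bitwise MAP detector on a non-pilot bit. By translation symmetry, it is the same for all users.

**Theorem 5** If $n/m\to\beta$ and $(\beta,\gamma)$ is non-critical, then
$$\lim_{\varepsilon\downarrow0}\ \limsup_{d\to\infty}\ \big|P_d(\varepsilon)-Q(\sqrt{t_*})\big|=0.$$

The proof is in Appendix C.

**Corollary 2** There are absolute constants $c_1,\beta_0>0$ with the following property. If $\beta\ge\beta_0$, the pair $(\beta,\gamma)$ is non-critical, and
$$\beta\log2<\tfrac12\log(1+\gamma)-K_1\beta^{-3},$$
then the limiting bit error rate in Theorem 5 is at most $e^{-c_1\beta}$.

*Proof*: For $\lambda\le e^{c_1\beta}$, inequality (11) of Appendix B gives
$$\beta g(\lambda)+\tfrac12\log(1+\gamma/\lambda)\ge\tfrac12\log(1+\gamma)-K_1\beta^{-3}>\beta\log2.$$
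Hence $\lambda_*>e^{c_1\beta}$. Let $\hat X$ be the posterior mean in the scalar channel at SNR $t_*$. Then
$$2Q(\sqrt{t_*})=1-\mathbb E|\hat X|\le1-\mathbb E\hat X^2=M(t_*)\le1/\lambda_*.\qquad∎$$

## VII. Conclusion

Keeping the Walsh chips of lowest weight gives explicit binary WBE codes whose limiting sum capacity is (10), at every load and SNR. For binary inputs they outperform independent random signatures, and they approach the Shannon limit at rate $\beta^{-3}$.

Several questions remain open. We have not shown that (10) is the exact maximum over all matrices at a fixed load; Theorem 4 shows this only up to $O(\beta^{-3})$ per chip. The bound $d^{-1/12}$ is too slow to predict the performance of short codes. Theorem 5 uses a vanishing fraction of pilots, which we expect to be unnecessary. Finally, the results concern optimum detection, and we do not give an efficient detector that attains them.

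## Appendix A

Write $f_k$ for the value of $f$ at weight $k$. Let $b_k=\binom{d-1}k2^{-(d-1)}$ and $k_0=\lfloor(d-1)/2\rfloor$, so that $b_{k_0}\ge1/(2\sqrt d)$. Take $f_*=f_{k_0}$.

For uniform $\mu=(\nu,j)$, we have $|\nu|\le|\mu|\le|\nu|+1$. Telescoping gives
$$\langle|f-f_*|\rangle\le\sum_{k\ge k_0}|f_{k+1}-f_k|\,P(|\nu|\ge k)+\sum_{k<k_0}|f_{k+1}-f_k|\,P(|\nu|\le k).$$
The sequence $b_k$ is log-concave. So for $k\ge k_0$ and $l\ge0$, we have $b_{k+l}/b_k\le b_{k_0+l}/b_{k_0}$. Summing over $l$ gives $P(|\nu|\ge k)\le b_k/b_{k_0}$. In the same way, $P(|\nu|\le k)\le b_k/b_{k_0}$ for $k<k_0$. The right side is therefore at most $2\sqrt d\sum_kb_k|f_{k+1}-f_k|$. ∎

## Appendix B

The upper bound follows from $\lambda=1$ and $\lambda\to\infty$ in (10). For the lower bound we may assume $\beta\ge\beta_0\ge4$, by enlarging $K_1$.

Since $I_0'(0)=\frac12$, the constant $c_1=2g(4)$ is positive. We claim that
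$$\beta g(\lambda)\ge\tfrac12\log\lambda-K_1\beta^{-3}\qquad\text{for }1\le\lambda\le e^{c_1\beta}.\tag{11}$$
For $\lambda\ge4$, this follows from $g(\lambda)\ge g(4)$.

For $\lambda\le4$, we use the expansion
$$M(t)=1-\mathbb E\tanh(t+\sqrt tW)=1-t+t^2+O(t^3).$$
It gives $I_0(t)\ge\frac12\log(1+t)-K_0t^4$ on $[0,1]$, for an absolute constant $K_0$. Taking $t=4/\beta$,
$$\beta g(\lambda)\ge\frac\beta2\cdot\frac{t(1-1/\lambda)}{1+t}-\beta K_0t^4\ge1-\frac1\lambda-256K_0\beta^{-3}.$$
Since $1-1/\lambda\ge\frac12\log\lambda$ on $[1,4]$, (11) follows. As $\log(1+\gamma/\lambda)\ge\log(1+\gamma)-\log\lambda$, we obtain throughout the range of (11)
$$\beta g(\lambda)+\tfrac12\log(1+\gamma/\lambda)\ge\tfrac12\log(1+\gamma)-K_1\beta^{-3}.$$

Now let $\lambda>e^{c_1\beta}$. From $\log(1+x)\le\sqrt x$,
$$\log2-I_0(t)=\mathbb E\log\big(1+e^{-2t-2\sqrt tW}\big)\le e^{-t/2}.$$
Taking $t=\beta$ gives
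$$\beta g(\lambda)\ge\beta\log2-\beta e^{-\beta/2}-\tfrac12\beta^2e^{-c_1\beta}\ge\beta\log2-K_1\beta^{-3}.$$
The two ranges together prove the theorem. ∎

## Appendix C

Let $V_i$ be a copy of $X_i$ sent through a binary symmetric channel with crossover probability $(1-a)/2$, where $0<a<1$. For $\theta=(\varepsilon,\varepsilon')$, let $U_i$ contain $X_i$ with probability $\varepsilon$ and, independently, $V_i$ with probability $\varepsilon'$. Write $|\theta|=\varepsilon+\varepsilon'$.

For the scalar channel with output $Y_t$, put $h(t)=H(X_0\mid Y_t)$ and $j(t)=I(X_0;V_0\mid Y_t)$. Then
$$h_\theta(t):=H(X_0\mid Y_t,U_0)=(1-\varepsilon)\big(h(t)-\varepsilon'j(t)\big).$$
By Theorem 2, $\mathcal H_d(\theta)=\frac1nH(X\mid Y,U)$ converges to $\mathcal H(\theta)=\sup_{\lambda\ge1}\psi(\lambda,\theta)$, where
$$\psi(\lambda,\theta)=\min_{t\ge0}\big[h_\theta(t)+\tfrac12\log(1+t/\lambda)\big]-\tfrac1{2\beta}\log(1+\gamma/\lambda).$$

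*Step 1.* We show that
$$\mathcal H(\theta)=\mathcal H(0)-\varepsilon h(t_*)-\varepsilon'j(t_*)+o(|\theta|).\tag{12}$$
The continuous function $\psi(\cdot,0)$ has a unique positive maximum at $\lambda_*$ and tends to 0 at infinity. Also $|\psi(\lambda,\theta)-\psi(\lambda,0)|\le|\theta|$. So for small $\theta$ there is a maximizer $\lambda_\theta$, and $\lambda_\theta\to\lambda_*$.

Any minimizer $t(\lambda,\theta)$ lies in $[0,3\lambda]$, since $0\le h_\theta\le\log2$. At $(\lambda_*,0)$ the only minimizer is $t_*$. Hence $t(\lambda,\theta)\to t_*$ as $(\lambda,\theta)\to(\lambda_*,0)$. Comparing optimizers gives
$$(h_\theta-h)\big(t(\lambda_*,\theta)\big)\le\mathcal H(\theta)-\mathcal H(0)\le(h_\theta-h)\big(t(\lambda_\theta,0)\big),$$
which proves (12).

*Step 2.* Let $j_d(\theta)=I(X_0;V_0\mid Y,(U_i)_{i\ne0})$. Differentiating user by user and using translation symmetry,
$$\partial_{\varepsilon'}\mathcal H_d=-(1-\varepsilon)j_d.$$
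Up to an additive constant, $j_d$ equals $H(V_0\mid Y,(U_i)_{i\ne0})$. It therefore cannot increase when the side information on the other users is improved.

For $0\le x\le\varepsilon$, the side information $(0,x)$ is a degraded version of $(\varepsilon,0)$, which is a degraded version of $(\varepsilon,x)$. Thus $j_d(\varepsilon,x)\le j_d(\varepsilon,0)\le j_d(0,x)$. Integrating over $x$,
$$\frac{\mathcal H_d(\varepsilon,0)-\mathcal H_d(\varepsilon,\varepsilon)}{\varepsilon(1-\varepsilon)}\le j_d(\varepsilon,0)\le\frac{\mathcal H_d(0,0)-\mathcal H_d(0,\varepsilon)}\varepsilon.$$
With (12), this gives for every $a$
$$\lim_{\varepsilon\downarrow0}\limsup_{d\to\infty}|j_d(\varepsilon,0)-j(t_*)|=0.\tag{13}$$

*Step 3.* Let $\hat X$ be the mean of $X_0$ given $Y$ and the pilots of the other users. Then
$$P_d(\varepsilon)=\frac{1-\mathbb E|\hat X|}2,\qquad j_d(\varepsilon,0)=\sum_{k\ge1}\frac{a^{2k}\big(1-\mathbb E\hat X^{2k}\big)}{2k(2k-1)}.$$
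The same formulas hold for the scalar channel.

Take any subsequential weak limit of the law of $|\hat X|$, first in $d$ and then in $\varepsilon$. It does not depend on $a$. By (13), its even moments agree with those of the scalar channel at SNR $t_*$. Even moments determine a law on $[0,1]$, so the two laws agree. Every iterated limit point of $P_d(\varepsilon)$ is therefore $Q(\sqrt{t_*})$. ∎

## References

[1] P. Pad, F. Marvasti, K. Alishahi and S. Akbari, "A class of errorless codes for over-loaded synchronous wireless and optical CDMA systems," *IEEE Trans. Inf. Theory*, 2009; arXiv:0801.4706.

[2] P. Erdős and A. Rényi, "On two problems of information theory," 1963; B. Lindström, "On a combinatorial problem in number theory," *Canad. Math. Bull.*, 1965; D. G. Cantor and W. H. Mills, "Determination of a subset from certain combinatorial properties," *Canad. J. Math.*, 1966.

[3] M. Rupf and J. L. Massey, "Optimum sequence multisets for synchronous code-division multiple-access channels," *IEEE Trans. Inf. Theory*, 1994.

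[4] K. Alishahi, F. Marvasti, V. Aref and P. Pad, "Bounds on the sum capacity of synchronous binary CDMA channels," arXiv:0806.1659.

[5] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, 2002; D. Guo and S. Verdú, "Randomly spread CDMA: asymptotics via statistical physics," *ibid.*, 2005.

[6] S. B. Korada and N. Macris, "Tight bounds on the capacity of binary input random CDMA systems," arXiv:0803.1454.

[7] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, 2019.

[8] J. Barbier, M. Dia, N. Macris and F. Krzakala, "The mutual information in random linear estimation," arXiv:1607.02335.

[9] K. Takeda, S. Uda and Y. Kabashima, "Analysis of CDMA systems that are characterized by eigenvalue spectrum," *Europhys. Lett.*, 2006.

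[10] A. M. Tulino, G. Caire, S. Verdú and S. Shamai, "Support recovery with sparsely sampled free random matrices," *IEEE Trans. Inf. Theory*, 2013.

[11] K. Kitagawa and T. Tanaka, "Optimization of sequences in CDMA systems: a statistical-mechanics approach," arXiv:0810.0154.

[12] J. Barbier, N. Macris, A. Maillard and F. Krzakala, "The mutual information in random linear estimation beyond i.i.d. matrices," arXiv:1802.08963.

[13] Y. Li, Z. Fan, S. Sen and Y. Wu, "Random linear estimation with rotationally-invariant designs: asymptotics at high temperature," arXiv:2212.10624.

[14] OpenAI, "All-temperature pressure for orthogonally invariant Ising spin glasses," preprint, github.com/openai/math, 2026.

[15] A. Abbara, A. Baker, F. Krzakala and L. Zdeborová, "On the universality of noiseless linear estimation with respect to the measurement matrix," arXiv:1906.04735.

[16] R. Dudeja, S. Sen and Y. M. Lu, "Spectral universality of regularized linear regression with nearly deterministic sensing matrices," arXiv:2208.02753.

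[17] N. Gorini, C. Jones, D. Kunisky and L. Pesenti, "Universality of first-order methods on random and deterministic matrices," arXiv:2604.11729.

[18] S. Haghighatshoar, E. Abbe and E. Telatar, "Adaptive sensing using deterministic partial Hadamard matrices," arXiv:1202.6555; S. Haghighatshoar and E. Abbe, "Polarization of the Rényi information dimension with applications to compressed sensing," arXiv:1301.6388.

[19] M. Opper and O. Winther, "Expectation consistent approximate inference," *J. Mach. Learn. Res.*, 2005.

[20] A. Georges and J. S. Yedidia, "How to expand around mean-field theory using high-temperature expansions," *J. Phys. A*, 1991.

[21] G. Reeves and H. D. Pfister, "Reed–Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity," *IEEE Trans. Inf. Theory*, 2024.

[22] J. Barbier and N. Macris, "The adaptive interpolation method for proving replica formulas. Applications to the Curie–Weiss and Wigner spike models," *J. Phys. A*, 2019.

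[23] J.-C. Mourrat, "Hamilton–Jacobi equations for mean-field disordered systems," *Ann. H. Lebesgue*, 2021.

[24] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[25] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2009; G. Reeves, H. D. Pfister and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," *Proc. ISIT*, 2018.

[26] D. Guo, Y. Wu, S. Shamai and S. Verdú, "Estimation in Gaussian noise: properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, 2011.

[27] S. Verdú and S. Shamai, "Spectral efficiency of CDMA with random spreading," *IEEE Trans. Inf. Theory*, 1999.
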